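\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Diff}{\mathfrak{D}}
\newcommand{\RA}{\mathrm{R}}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Joint spectra of weighted subcoercive systems]{Joint spectra of weighted subcoercive systems on Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martini (J.\ Funct.\ Anal.\ 260 (2011) 2767--2814) described the joint spectrum of a weighted subcoercive system of left-invariant differential operators, in any unitary representation of a connected Lie group, by means of joint eigenfunctions of positive type. We give a short proof of this theorem, including the existence of the joint spectral resolution and the refinements for amenable groups and symmetric group algebras. The only analytic input is an inequality of Bernstein type, which we derive directly from the definition of subcoercivity. No heat kernels or Rockland operators are needed.
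\end{abstract}

\maketitle

\section{Introduction}

Which joint eigenfunctions of a commuting family of differential operators account for its joint spectrum? For operators with constant coefficients on Euclidean space, the answer is the unitary characters. On a connected Lie group $G$ their natural substitutes are the functions of \emph{positive type}
\begin{equation}\label{eq:positive}
\phi(x)=\langle\pi(x)v,v\rangle,
\end{equation}
where $v\neq0$ is a cyclic vector of a unitary representation $\pi$.

Martini \cite{martini} showed that these functions answer the question for every \emph{weighted subcoercive system}. This means a family $L_1,\dots,L_n$ of commuting, formally self-adjoint, left-invariant differential operators such that some polynomial in them is weighted subcoercive in the sense of ter Elst and Robinson \cite{ER} (see \S\ref{ss:garding}). His result is as follows. In every unitary representation $\varpi$ of $G$, the operators $d\varpi(L_j)$ are essentially self-adjoint and have a joint spectral resolution. Let $\Sigma_\varpi$ be its support, written $\Sigma$ in the case of the regular representation. Call a non-zero solution of $L_j\phi=\lambda_j\phi$ ($j=1,\dots,n$) a \emph{$\lambda$-eigenfunction}. Then, for $\lambda\in\C^n$:
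\begin{enumerate}
\item[(a)] $\lambda\in\Sigma_\varpi$ if and only if there is a $\lambda$-eigenfunction \eqref{eq:positive} with $\pi$ weakly contained in $\varpi$, and $\pi$ can then be chosen irreducible;
\item[(b)] for amenable $G$, $\lambda\in\Sigma$ if and only if there is a $\lambda$-eigenfunction of positive type;
\item[(c)] for symmetric $L^1(G)$, $\lambda\in\Sigma$ if and only if there is a bounded $\lambda$-eigenfunction.
\end{enumerate}

The proof in \cite{martini} (see also \cite{thesis}) has two layers. The first is the theory of \cite{ER}: Gaussian bounds for heat kernels, and the equivalence of subcoercivity with a Rockland condition, which rests on the Helffer--Nourrigat theorem \cite{HN}. This theory also underlies recent work such as \cite{BCP}. The second layer builds a convolution algebra from the heat kernels of several operators, identifies eigenfunctions with characters of that algebra, and studies the topology and the extreme points of sets of eigenfunctions.

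Here we prove all the statements above, in the same generality, without either layer. In \S\ref{s:operators} we show that, for one weighted subcoercive operator $P$, the bounds $\|P^if\|_\infty\le M^i$ control all derivatives of $f$. The tools are integration by parts, Taylor's formula and the Cauchy--Schwarz inequality. As a consequence the $L_j$ are bounded on the spectral subspaces of $P$ for bounded intervals, and the joint resolution comes from the spectral theorem for bounded operators (\S\ref{s:resolution}). In \S\ref{s:spectrum} we obtain (a), (b) and (c) from a single criterion: $\lambda$ is in the spectrum exactly when the left ideal generated by the $L_j-\lambda_j$ is not dense. A reader who accepts the results of \cite{ER}, as \cite{martini} does, can replace the proofs in \S\ref{s:operators} by the few lines of Remark~\ref{rem:heat}. The other topics of \cite{martini}, such as Plancherel measures and Gelfand pairs, are not treated.

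Several ideas below come from earlier work. Obtaining essential self-adjointness from the regularity of matrix coefficients is the method of Nelson and Stinespring \cite{NS}. Smoothing by products of one-parameter averages appears in H\"ormander \cite{hormander}, in Dixmier and Malliavin \cite{DM}, and in Pesenson's work on Jackson and Bernstein inequalities in representation spaces \cite{pesenson}. In Lemma~\ref{lem:smoothing} we combine it with the rescaling of the Lie algebra used in \cite{ER} and with the spanning argument behind Sussmann's orbit theorem \cite{sussmann}. The iteration over nested cut-off functions is a standard device of elliptic theory. The use of symmetry of $L^1(G)$ in spectral problems of this kind goes back to Hulanicki \cite{hulanicki}.

\subsection*{Notation}
Integrals over $G$ refer to a right Haar measure, so that $\RA_xf(y)=f(yx)$ defines a unitary representation $\RA$ on $L^2(G)$. An unmarked norm is a Hilbert space norm or an operator norm. We write $\D(G)=C_c^\infty(G)$, $\lie g$ for the Lie algebra, $\Diff(G)$ for the algebra of left-invariant differential operators, and $D^+$ for the formal adjoint of $D$. If $\pi$ is a unitary representation on $\HH$, the domain of $d\pi(D)$ is the space $\HH^\infty$ of smooth vectors.

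For $u\in L^1(G)$ we put $\pi(u)=\int u(x)\pi(x)\,dx$; this is a $*$-representation of $L^1(G)$. We say that $\pi$ is \emph{weakly contained} in $\varpi$ if $\|\pi(u)\|\le\|\varpi(u)\|$ for all $u$. (Using $\pi(x^{-1})$ in the integral, as in \cite{martini}, gives the same notion.) In convolutions, $D\in\Diff(G)$ stands for the distribution $f\mapsto Df(e)$. Thus, for $u\in\D(G)$, both $u*D$ and $D*u$ lie in $\D(G)$, and
\[
\int(u*D)f=\int u\,Df,\qquad \pi(u*D)\supseteq\pi(u)\,d\pi(D),\qquad \pi(D*u)=d\pi(D)\,\pi(u).
\]
A \emph{mollifier} is a non-negative $\eta\in\D(G)$ with integral $1$, and $\eta\to\delta$ means that its support shrinks to the identity $e$. Constants $C$ may change from line to line.

\section{Weighted subcoercive operators}\label{s:operators}

\subsection{The G\aa rding inequality}\label{ss:garding}
Let $X_1,\dots,X_d$ generate the Lie algebra $\lie g$, and give them weights $w_1,\dots,w_d\ge1$. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ in $1,\dots,d$, possibly empty, put $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_k}$ and $|\alpha|=w_{\alpha_1}+\dots+w_{\alpha_k}$. Let $h$ be such that every $h/w_j$ is a positive integer, and set
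\[
N(u)=\max_{|\alpha|=h}\|X^\alpha u\|.
\]
An operator $P=\sum_{|\alpha|\le2h}c_\alpha X^\alpha$, with $c_\alpha\in\C$, is \emph{weighted subcoercive} if there are $\mu>0$, $\nu\in\R$ and an open neighborhood $V$ of $e$ such that
\begin{equation}\label{eq:garding}
\mu N(u)^2\le\Re\langle(P+\nu)u,u\rangle\qquad\text{for all $u\in\D(V)$.}
\end{equation}
This is the definition of \cite[\S2.4]{martini}, except that we do not need the $X_j$ to form a reduced basis. We fix such a $P$ for this section. For $a\ge0$ and $u\in\D(G)$ we write
\[
\|u\|_{(a)}=\max_{|\alpha|\le a}\|X^\alpha u\|,\qquad
\|u\|_{(-a)}=\sup\{|\langle u,v\rangle|: v\in\D(G),\ \|v\|_{(a)}\le1\}.
\]

\subsection{Smoothing and interpolation}

\begin{lem}\label{lem:smoothing}
There are $t_0>0$ and linear operators $S_t$ on $\D(G)$, $0<t\le t_0$, such that, for all $a,b\ge0$,
\[
\|u-S_tu\|\le Ct^hN(u),\qquad \|S_tu\|_{(a)}\le C_{a,b}\,t^{-a-b}\|u\|_{(-b)}.
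\]
\end{lem}
\begin{proof}
List the commutators $\ad X_{\alpha_1}\cdots\ad X_{\alpha_{k-1}}(X_{\alpha_k})$ by non-decreasing weight $|\alpha|$, and discard each one that is a linear combination of its predecessors. This leaves a basis $(Y_l)$ of $\lie g$, with weights $\tau_l$, such that every commutator of weight $a$ is a combination of the $Y_l$ with $\tau_l\le a$. Define linear maps $\delta_t$ by $\delta_tY_l=t^{\tau_l}Y_l$. Then
\[
x_j(t)=t^{w_j}\delta_t^{-1}X_j,\qquad B_j(t)=t^{w_j}\delta_t^{-1}(\ad X_j)\delta_t
\]
involve only non-negative powers of $t$, and so extend continuously to $t=0$. If $Y_l$ comes from the word $\alpha$, then $B_{\alpha_1}(t)\cdots B_{\alpha_{k-1}}(t)x_{\alpha_k}(t)=Y_l$ for $t>0$, hence also for $t=0$.

Let $\Gamma$ be the group generated by the maps $e^{sB_j(0)}$. The span of the vectors $\gamma x_j(0)$, with $\gamma\in\Gamma$ and $1\le j\le d$, is invariant under every $B_j(0)$, so it is all of $\lie g$. Any finitely many elements of $\Gamma$ are initial segments of a single product of maps $e^{sB_j(0)}$, and factors with $s=0$ can be inserted anywhere in it. Hence there are indices $j_1,\dots,j_m$ and a point $s^0\in\R^m$ such that the vectors
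\[
Z_i(t,s)=e^{s_1B_{j_1}(t)}\cdots e^{s_{i-1}B_{j_{i-1}}(t)}x_{j_i}(t),\qquad i=1,\dots,m,
\]
span $\lie g$ at $(t,s)=(0,s^0)$. By Cramer's rule there are $t_0\in(0,1]$ and an open cube $W$ around $s^0$ such that
\[
x_j(t)=\sum_i c_{ji}(t,s)Z_i(t,s)\qquad\text{on $[0,t_0]\times W$,}
\]
where the $c_{ji}$ and each of their $s$-derivatives are bounded.

For $\psi\in\D(W)$ put
\[
J_t(\psi)=\int_W\psi(s)\,\RA_{g_t(s)}\,ds,\qquad
g_t(s)=\exp(s_1t^{w_{j_1}}X_{j_1})\cdots\exp(s_mt^{w_{j_m}}X_{j_m}).
\]
This operator and its adjoint preserve $\D(G)$. On $\D(G)$ we have $\partial_{s_i}\RA_{g_t(s)}=(\delta_tZ_i(t,s))\,\RA_{g_t(s)}$, so integration by parts gives
\[
t^{w_j}X_jJ_t(\psi)=-J_t\Big(\sum_i\partial_{s_i}(c_{ji}\psi)\Big).
\]
By iteration, $\|J_t(\psi)u\|_{(a)}\le C_{a,\psi}t^{-a}\|u\|$. By duality, $\|J_t(\psi)^*u\|\le C_{b,\psi}t^{-b}\|u\|_{(-b)}$. Therefore $S_t=J_t(\psi)J_t(\psi)^*$ satisfies the second inequality.

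Now take $\psi(s)=\psi_1(s_1)\cdots\psi_m(s_m)$, where each $\psi_i$ is real, has integral $1$, and has vanishing moments of orders $1,\dots,h/w_{j_i}-1$. Such test functions exist on any interval, because the monomials are linearly independent there. Then $S_t=K_1\cdots K_{2m}$, where each factor has the form
\[
K=\int\psi_i(s)\,\RA_{\exp(\pm st^{w_j}X_j)}\,ds,\qquad j=j_i.
\]
These factors are bounded uniformly in $t$, and $\|u-Ku\|\le Ct^h\|X_j^{h/w_j}u\|$ by Taylor's formula. The first inequality follows from $1-S_t=\sum_iK_1\cdots K_{i-1}(1-K_i)$.
\end{proof}

It follows that terms of lower order than $P$ are controlled by a power of $N$ smaller than $2$.

\begin{lem}\label{lem:interpolation}
For every $b\ge0$ there are $\theta\in(0,1)$ and $C$ with the following property. Let $T$ be a differential operator with smooth coefficients such that $\|Tv\|,\|T^+v\|\le\|v\|_{(2h-1)}$ for all $v\in\D(G)$. If $A\ge1$ and $u,u'\in\D(G)$ satisfy $N(u),N(u')\le A$ and $\|u\|_{(-b)},\|u'\|_{(-b)}\le1$, then
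\[
|\langle Tu,u'\rangle|\le CA^{2\theta}.
\]
\end{lem}
\begin{proof}
Put $t_k=2^{-k}t_0$, $u_0=S_{t_0}u$, and $u_k=S_{t_k}u-S_{t_{k-1}}u$ for $k\ge1$. By Lemma~\ref{lem:smoothing}, $u=\sum_ku_k$ in $L^2(G)$, and
\[
\|u_k\|\le C2^{-kh}A,\qquad\|u_k\|_{(a)}\le C_a2^{k(a+b)}.
\]
Since $X_j^+=-X_j$, the Cauchy--Schwarz inequality gives $\|v\|_{(a)}^2\le\|v\|\,\|v\|_{(2a)}$. Hence $\|v\|_{(a)}\le\|v\|^{1-\varepsilon}\|v\|_{(a/\varepsilon)}^{\varepsilon}$ for $\varepsilon=\frac12,\frac14,\frac18,\dots$. Choose such an $\varepsilon$ with $\varepsilon(h+b)\le\frac14$, and let $\theta=1-\varepsilon$. Then
\[
\|u_k\|_{(a)}\le C_aA^\theta2^{k(a-h+1/4)}.
\]
Decompose $u'$ in the same way. Letting $T$ act once on each side, we get
\[
|\langle Tu_k,u'_l\rangle|^2\le\|u_k\|_{(2h-1)}\|u'_l\|\cdot\|u_k\|\,\|u'_l\|_{(2h-1)}\le CA^{4\theta}2^{-(k+l)/2}.
\]
The claim follows, because $\langle Tu,u'\rangle=\sum_l\langle u,T^+u'_l\rangle=\sum_l\sum_k\langle Tu_k,u'_l\rangle$.
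\end{proof}

\subsection{A Bernstein inequality}
Fix a ball $U$ centered at $e$ that is relatively compact in a coordinate chart contained in $V$.

\begin{lem}\label{lem:apriori}
Let $M\ge1$, and let $\FF$ be a bounded subset of the Fr\'echet space $C^\infty(G)$ such that $M^{-1}Pf\in\FF$ and $\|f\|_{L^2(U)}\le1$ for all $f\in\FF$. Then $|Df(e)|\le C_{D,M}$ for all $f\in\FF$ and $D\in\Diff(G)$, with $C_{D,M}$ independent of $\FF$.
\end{lem}
\begin{proof}
Choose real $\chi_0,\chi_1,\ldots\in\D(U)$ such that $\chi_0=1$ near $e$, $\chi_{k+1}=1$ near $\supp\chi_k$, and the derivatives of $\chi_k$ of order $l$ are bounded by $C_l2^{kl}$. Fix a \emph{right}-invariant differential operator $\tilde D$, and put
\[
f_k=\chi_k\tilde Df,\qquad A_k=1+\sup_{f\in\FF}N(f_k).
\]
By Sobolev's embedding it suffices to bound $\|f_0\|$ for every such $\tilde D$. The constants $C\ge1$ below do not depend on $k$ or $\FF$.

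Every differential operator is a combination of the $X^\alpha$ with smooth coefficients. So there is $b$, depending only on $\tilde D$, such that
\[
|\langle f_k,v\rangle|\le\|\tilde D^+(\chi_kv)\|\le C^{k+1}\|v\|_{(b)}\qquad\text{for $f\in\FF$, $v\in\D(G)$,}
\]
that is, $\|f_k\|_{(-b)}\le C^{k+1}$. Let $g=M^{-1}Pf\in\FF$. Since $P$ commutes with $\tilde D$, we have $Pf_k=[P,\chi_k]f_{k+1}+M\chi_kg_{k+1}$. Moreover $f_k=\chi_kf_{k+1}$, so \eqref{eq:garding} gives
\[
\mu N(f_k)^2\le|\langle(\chi_k[P,\chi_k]+\nu\chi_k^2)f_{k+1},f_{k+1}\rangle|+|\langle M\chi_k^2g_{k+1},f_{k+1}\rangle|.
\]
By the Leibniz rule, and because $w_j\ge1$, the two operators on the right and their adjoints are combinations of the $X^\alpha$ with $|\alpha|\le2h-1$, with coefficients bounded by $C^{k+1}$. After dividing the operators and the functions by $C^{k+1}$, for a suitable $C$, we can apply Lemma~\ref{lem:interpolation}. We obtain $A_k\le C^{k+1}A_{k+1}^\theta$, whence
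\[
\log A_0\le\sum_{i<k}(i+1)\theta^i\log C+\theta^k\log A_k.
\]
As $\FF$ is bounded, $\log A_k=O(k)$, and the last term tends to $0$. Thus $A_0$ is bounded independently of $\FF$. So is $\|f_0\|$, by Lemma~\ref{lem:interpolation} with $T=1$.
\end{proof}

The later sections use only the following consequence, in which $P$ acts in the sense of distributions.

\begin{prp}\label{prp:bernstein}
\begin{itemize}
\item[(i)] Let $M\ge1$. If $\|P^if\|_\infty\le M^i$ for all $i\ge0$, then $f$ is smooth, and $\|Df\|_\infty\le C_{D,M}$ for all $D\in\Diff(G)$.
\item[(ii)] For every $z\in\C$ there is $r\in L^1(G)$ such that every bounded solution of $Pf=zf$ is smooth and satisfies $f(e)=\int rf$.
\end{itemize}
\end{prp}
\begin{proof}
(i) For a mollifier $\eta$, let
\[
f_\eta(x)=\int\eta(y)f(yx)\,dy=\int\eta(yx^{-1})f(y)\,dy.
\]
The map $f\mapsto f_\eta$ commutes with $P$. It is a contraction of $L^\infty(G)$, and it sends the unit ball of $L^\infty(G)$ to a bounded subset of $C^\infty(G)$. Therefore Lemma~\ref{lem:apriori} applies to the family $\{\operatorname{vol}(U)^{-1/2}M^{-i}P^if_\eta:i\ge0\}$ and to each of its left translates. This gives $\|Df_\eta\|_\infty\le C_{D,M}$ uniformly in $\eta$. Let $\eta\to\delta$ and use the Arzel\`a--Ascoli theorem.

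(ii) Smoothness follows from (i). Lemma~\ref{lem:apriori}, with $M=1+|z|$ and with $\FF$ consisting of scalar multiples of $f$, gives $|f(e)|\le C_z\|f\|_{L^2(U)}$. The Riesz representation theorem then provides $r\in L^2(U)\subseteq L^1(G)$.
\end{proof}

\begin{rem}\label{rem:heat}
We indicate how the proposition also follows from the much stronger results of \cite{ER}; this is not used below. By those results, the semigroup $e^{-tP}$ is right convolution with smooth kernels $k_t$ such that $Dk_t\in L^1(G)$ for all $D\in\Diff(G)$. For $f$ as in (i), the $i$-th weak derivative of $t\mapsto f*k_t$ is $((-P)^if)*k_t$, which is $O(M^i)$ for $t\le1$. So $f*k_1=\sum_i(-P)^if/i!$ by Taylor's formula. Applying this to $g=\sum_iP^if/i!$ in place of $f$ gives $f=g*k_1$. Then (i) follows from $Df=g*Dk_1$, and (ii) from $g=e^zf$.
\end{rem}

\section{Joint spectral resolution}\label{s:resolution}

From now on $L_1,\dots,L_n$ is a weighted subcoercive system, and $p$ is a polynomial such that $P=p(L)=p(L_1,\dots,L_n)$ is weighted subcoercive. Replacing $P$ by $(P+P^+)/2$ does not affect \eqref{eq:garding}, so we assume that $p$ is real and $P=P^+$. Let $\varpi$ be a unitary representation of $G$ on $\HH$, and put $T=d\varpi(P)^*$.

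\begin{lem}\label{lem:vectors}
Let $M\ge1$. If $v$ lies in the domain of every $T^i$ and $\|T^iv\|\le M^i\|v\|$ for all $i$, then $v\in\HH^\infty$, and $\|d\varpi(D)v\|\le C_{D,M}\|v\|$ for all $D\in\Diff(G)$.
\end{lem}
\begin{proof}
Let $f_{v,w}(x)=\langle\varpi(x)v,w\rangle$. For $w\in\HH^\infty$ we have
\[
Pf_{v,w}(x)=\langle v,d\varpi(P)\varpi(x^{-1})w\rangle=f_{Tv,w}(x).
\]
By density, $Pf_{v,w}=f_{Tv,w}$ as distributions for every $w\in\HH$. Iterating, we get $\|P^if_{v,w}\|_\infty\le M^i\|v\|\|w\|$. By Proposition~\ref{prp:bernstein}(i), the map $x\mapsto\varpi(x)v$ is weakly smooth, hence smooth, and $|\langle d\varpi(D)v,w\rangle|=|Df_{v,w}(e)|\le C_{D,M}\|v\|\|w\|$.
\end{proof}

\begin{prp}\label{prp:resolution}
There is a unique resolution of the identity $E$ of $\HH$ on $\R^n$ such that
\begin{equation}\label{eq:resolution}
\overline{d\varpi(q(L))}=\int q\,dE\qquad\text{for every complex polynomial $q$.}
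\end{equation}
If $\Omega\subseteq\R^n$ is a bounded Borel set, then every $v\in E(\Omega)\HH$ is smooth, and $\|d\varpi(D)v\|\le C_{D,\Omega}\|v\|$ for all $D\in\Diff(G)$.
\end{prp}
\begin{proof}
If $Tv=\pm iv$, then $v$ is smooth by Lemma~\ref{lem:vectors}, and so $v=0$ because $d\varpi(P)$ is symmetric. Thus $d\varpi(P)$ is essentially self-adjoint, with closure $T$.

For $k\in\Z$, let $\HH_k$ be the spectral subspace of $T$ for $[k,k+1)$. By Lemma~\ref{lem:vectors}, $\HH_k\subseteq\HH^\infty$, and $d\varpi(L_j):\HH_k\to\HH$ is bounded. This map intertwines $T|_{\HH_k}$ and $T$. It therefore intertwines their resolvents and their spectral projections, so its range lies in $\HH_k$. Thus the $d\varpi(L_j)$ restrict to commuting bounded self-adjoint operators on each $\HH_k$. Let $E$ be the direct sum of their joint spectral resolutions.

The algebraic sum of the $\HH_k$ is a core for $\int q\,dE$, and on it this operator agrees with $d\varpi(q(L))$. The same holds for $\bar q$, so
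\[
\int q\,dE\subseteq\overline{d\varpi(q(L))}\subseteq d\varpi(\bar q(L))^*\subseteq\Big(\int\bar q\,dE\Big)^*=\int q\,dE.
\]
This proves \eqref{eq:resolution}. Uniqueness holds because $E$ is determined by the integrals of the coordinate functions. The last assertion follows from Lemma~\ref{lem:vectors}, since $T=\int p\,dE$ and $p$ is bounded on $\Omega$.
\end{proof}

\section{Spectrum, ideals and eigenfunctions}\label{s:spectrum}

Recall that $\Sigma_\varpi=\supp E$ and $\Sigma=\Sigma_\RA$. For $\lambda\in\C^n$, consider the left ideal
\[
I_\lambda=\sum_{j=1}^n\D(G)*(L_j-\lambda_j)
\]
of the convolution algebra $\D(G)$. A non-zero $\phi\in L^\infty(G)$ is a $\lambda$-eigenfunction, in the sense of distributions, exactly when $\int u\phi=0$ for all $u\in I_\lambda$. In that case $P\phi=p(\lambda)\phi$, so $\phi$ is smooth by Proposition~\ref{prp:bernstein}.

Let $C^*_\varpi$ be the norm closure of $\varpi(L^1(G))$. We use two textbook facts. First, by the GNS construction, the formula $\omega(\varpi(u))=\int u\phi$ matches the states $\omega$ of $C^*_\varpi$ with the functions \eqref{eq:positive} for which $\|v\|=1$ and $\pi$ is weakly contained in $\varpi$; the state is pure exactly when $\pi$ is irreducible \cite[\S\S2.4, 2.5, 13.3, 13.4]{dixmier}. Second, every proper closed left ideal of a C$^*$-algebra is annihilated by a pure state \cite[Theorem~2.9.5]{dixmier}.

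\begin{thm}\label{thm:main}
For every unitary representation $\varpi$ of $G$ and every $\lambda\in\C^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda\in\Sigma_\varpi$;
\item[(ii)] $\varpi(I_\lambda)$ is not dense in $C^*_\varpi$;
\item[(iii)] there is a $\lambda$-eigenfunction \eqref{eq:positive} with $\pi$ irreducible and weakly contained in $\varpi$;
\item[(iv)] there is a $\lambda$-eigenfunction \eqref{eq:positive} with $\pi$ weakly contained in $\varpi$.
\end{itemize}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). For $k\ge1$ choose a unit vector $v_k\in E(\Omega_k)\HH$, where $\Omega_k$ is the ball of radius $1/k$ around $\lambda$. Fix a norm $|\cdot|$ on $\lie g$. Proposition~\ref{prp:resolution}, with $\Omega=\Omega_1$, gives
\[
\|\varpi(\exp X)v_k-v_k\|\le\|d\varpi(X)v_k\|\le C|X|\qquad\text{for all $X\in\lie g$ and all $k$.}
\]
So a mollifier $\eta$ with small enough support satisfies $\|\varpi(\eta)v_k\|\ge1/2$ for all $k$. On the other hand $d\varpi(L_j-\lambda_j)v_k\to0$, so $\varpi(u)v_k\to0$ for each $u\in I_\lambda$. Hence $\|\varpi(\eta)-\varpi(u)\|\ge1/2$ for all $u\in I_\lambda$.

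(ii) $\Rightarrow$ (iii). The closure of $\varpi(I_\lambda)$ is a proper left ideal of $C^*_\varpi$, so a pure state annihilates it. The corresponding function $\phi$ annihilates $I_\lambda$.

(iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i). Let $\phi$ be the eigenfunction, normalized by $\phi(e)=1$, and suppose that $\lambda\notin\Sigma_\varpi$. Choose $c>0$ such that $\sum_j|\xi_j-\lambda_j|^2\ge c$ for all $\xi\in\Sigma_\varpi$, and put
\[
Q=\sum_j(L_j-\bar\lambda_j)(L_j-\lambda_j)-c.
\]
Then $d\varpi(Q)\ge0$ by \eqref{eq:resolution}. For any mollifier $\eta$, the element $\varpi(\eta^**Q*\eta)=\varpi(\eta)^*d\varpi(Q)\varpi(\eta)$ of $C^*_\varpi$ is therefore positive, and so $\int(\eta^**Q*\eta)\phi\ge0$. Since $\phi$ is smooth, letting $\eta\to\delta$ gives $Q\phi(e)\ge0$. But $Q\phi(e)=-c$, a contradiction.
\end{proof}

This proves (a). If $G$ is amenable, then $\RA$ weakly contains all unitary representations of $G$ \cite[\S3.5]{greenleaf}, and we obtain (b).

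\begin{cor}
If $G$ is amenable, then $\lambda\in\Sigma$ if and only if there is a $\lambda$-eigenfunction of positive type.
\end{cor}

For (c) we need two general facts about a connected group with symmetric $L^1(G)$, from the same sources that are used in \cite{martini}. The spectral radius of any $u\in L^1(G)$ is at most $\sup_\pi\|\pi(u)\|$, where $\pi$ ranges over the unitary representations \cite[Theorem~11.4.1]{palmer}; and $G$ is amenable \cite[Theorem~12.5.18(e)]{palmer}. (See also \cite{SW} for both.) Together they give
\begin{equation}\label{eq:radius}
\lim_{k\to\infty}\|u^{*k}\|_1^{1/k}\le\|\RA(u)\|\qquad\text{for all $u\in L^1(G)$,}
\end{equation}
where $u^{*k}$ is the $k$-th convolution power.

\begin{cor}
If $L^1(G)$ is symmetric, then $\lambda\in\C^n$ belongs to $\Sigma$ if and only if there is a bounded $\lambda$-eigenfunction.
\end{cor}
\begin{proof}
If $\lambda\in\Sigma$, then Theorem~\ref{thm:main} provides an eigenfunction of positive type, which is bounded. Conversely, let $\phi$ be a bounded $\lambda$-eigenfunction, and take $r$ from Proposition~\ref{prp:bernstein}(ii) with $z=p(\lambda)$. The left translates of $\phi$ are also $\lambda$-eigenfunctions, so
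\[
\phi(x)=\int(r-u)(y)\,\phi(xy)\,dy\qquad\text{for all $x\in G$ and $u\in I_\lambda$.}
\]
Iterating this identity gives $\|\phi\|_\infty\le\|(r-u)^{*k}\|_1\|\phi\|_\infty$ for all $k\ge1$. By \eqref{eq:radius}, $\|\RA(r)-\RA(u)\|\ge1$ for all $u\in I_\lambda$. Thus $\RA(I_\lambda)$ is not dense in $C^*_\RA$, and $\lambda\in\Sigma$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP}
T.~Bruno, M.~Calzi, and M.~M. Peloso.
\newblock Function spaces for weighted subcoercive operators.
\newblock Preprint, 2026. \texttt{arXiv:2609.15826}.

\bibitem{dixmier}
J.~Dixmier.
\newblock {\em $C^*$-algebras}.
\newblock North-Holland, Amsterdam, revised edition, 1982.

\bibitem{DM}
J.~Dixmier and P.~Malliavin.
\newblock Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables.
\newblock {\em Bull. Sci. Math. (2)}, 102, 1978.

\bibitem{greenleaf}
F.~P. Greenleaf.
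\newblock {\em Invariant means on topological groups and their applications}.
\newblock Van Nostrand Reinhold, New York, 1969.

\bibitem{HN}
B.~Helffer and J.~Nourrigat.
\newblock Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e.
\newblock {\em Comm. Partial Differential Equations}, 4(8):899--958, 1979.

\bibitem{hormander}
L.~H\"ormander.
\newblock Hypoelliptic second order differential equations.
\newblock {\em Acta Math.}, 119:147--171, 1967.

\bibitem{hulanicki}
A.~Hulanicki.
\newblock Subalgebra of $L_1(G)$ associated with Laplacian on a Lie group.
\newblock {\em Colloq. Math.}, 31:259--287, 1974.

\bibitem{thesis}
A.~Martini.
\newblock {\em Algebras of differential operators on Lie groups and spectral multipliers}.
\newblock PhD thesis, Scuola Normale Superiore, Pisa, 2010. \texttt{arXiv:1007.1119}.

\bibitem{martini}
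A.~Martini.
\newblock Spectral theory for commutative algebras of differential operators on Lie groups.
\newblock {\em J. Funct. Anal.}, 260(9):2767--2814, 2011. \texttt{arXiv:1007.5248}.

\bibitem{NS}
E.~Nelson and W.~F. Stinespring.
\newblock Representation of elliptic operators in an enveloping algebra.
\newblock {\em Amer. J. Math.}, 81:547--560, 1959.

\bibitem{palmer}
T.~W. Palmer.
\newblock {\em Banach algebras and the general theory of $*$-algebras. Vol.~2}.
\newblock Cambridge University Press, Cambridge, 2001.

\bibitem{pesenson}
I.~Z. Pesenson.
\newblock Sobolev, Besov and Paley-Wiener vectors in Banach and Hilbert spaces.
\newblock 2017. \texttt{arXiv:1708.07416}. See also \texttt{arXiv:2005.10074}.

\bibitem{SW}
E.~Samei and M.~Wiersma.
\newblock Quasi-Hermitian locally compact groups are amenable.
\newblock 2018. \texttt{arXiv:1805.07908}.

\bibitem{sussmann}
H.~J. Sussmann.
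\newblock Orbits of families of vector fields and integrability of distributions.
\newblock {\em Trans. Amer. Math. Soc.}, 180:171--188, 1973.

\bibitem{ER}
A.~F.~M. ter Elst and D.~W. Robinson.
\newblock Weighted subcoercive operators on Lie groups.
\newblock {\em J. Funct. Anal.}, 157(1):88--163, 1998.

\end{thebibliography}

\end{document}
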